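\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Symp}{Symp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large A short proof of faithfulness for the mapping class group action\\ on traceless $SU(2)$ character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M_{g,n}$ be the traceless $SU(2)$ character variety of a genus $g$ surface with an odd number $n$ of punctures. Daemi and Scaduto proved that if $\dim M_{g,n}>2$, then the mapping class group of the surface, extended by its first cohomology mod $2$, injects into the symplectic mapping class group of $M_{g,n}$. We give a short proof. The main step shows that the representations which are trivial on a separating curve $a$ can be displaced by a Hamiltonian isotopy from those which are traceless on a curve $b$ only if $a$ and $b$ are isotopic. This is deduced from Kronheimer and Mrowka's non-vanishing theorem for the instanton homology of closed irreducible $3$-manifolds. The argument needs no singular instantons, Heegaard splitting theory or pseudo-Anosov maps.
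\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $\Sigma_{g,n}$ be a closed oriented surface of genus $g$ with an odd number $n$ of marked points, and let $S$ be the compact surface left after deleting an open disk around each of them. The traceless character variety
\[
M_{g,n}=\{\sigma:\pi_1(S)\to SU(2)\;\mid\;\tr\sigma(c)=0\text{ for each boundary circle }c\}\,/\,\text{conjugation}
\]
is a closed symplectic manifold of dimension $6g+2n-6$ \cite{AB,GHJW}. It is simply connected \cite{FS}, so all of its symplectic isotopies are Hamiltonian. This paper gives a short proof that the symplectic topology of $M_{g,n}$ detects every mapping class of the surface.

\subsubsection*{Faithfulness of the action}

Write $\Mod(\Sigma_{g,n})$ for the group of orientation-preserving mapping classes, which may permute the marked points. The group $\Gamma_{g,n}=\Mod(\Sigma_{g,n})\ltimes H^1(S;\Z/2)$ acts symplectically on $M_{g,n}$ by
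\begin{equation}\label{eq:action}
(\phi,\zeta)\cdot[\sigma]=\big[(-1)^{\zeta}\,(\sigma\circ\phi_*^{-1})\big].
\end{equation}
Let $\rho_{g,n}:\Gamma_{g,n}\to\pi_0\Symp(M_{g,n})$ be the resulting homomorphism.

\begin{theorem}[{Daemi--Scaduto \cite[Theorem 1.1]{DS2}}]\label{thm:main}
If $n$ is odd and $3g+n>4$, then $\rho_{g,n}$ has trivial kernel.
\end{theorem}

The inequality says that $\dim M_{g,n}>2$. It cannot be weakened, because the remaining spaces $M_{0,1}$, $M_{0,3}$ and $M_{1,1}$ are the empty set, a point and a $2$-sphere. We assume the hypotheses of Theorem \ref{thm:main} from now on.

\subsubsection*{Non-displaceable subsets of $M_{g,n}$}

A \emph{curve} is a simple closed curve in the interior of $S$. It is \emph{essential} if it neither bounds a disk nor is parallel to a boundary circle. A curve $a$ determines two disjoint compact subsets of $M_{g,n}$:
\[
K_a=\{[\sigma]\;\mid\;\sigma(a)=1\},\qquad Z_a=\{[\sigma]\;\mid\;\tr\sigma(a)=0\}.
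\]
We derive Theorem \ref{thm:main} from the following statement.

\begin{theorem}\label{thm:displace}
Let $a$ and $b$ be essential curves, and let $\psi$ be a Hamiltonian diffeomorphism of $M_{g,n}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a$ is separating and $b$ is not isotopic to $a$, then $\psi(K_a)\cap Z_b\neq\emptyset$.
\item If $a$ is non-zero in $H_1(S;\Z/2)$, then $\psi(K_a)\cap K_a\neq\emptyset$.
\end{enumerate}
\end{theorem}

The element $(\phi,\zeta)$ moves $K_a$ off $Z_{\phi(a)}$. If it acts by a Hamiltonian diffeomorphism, part (i) therefore forces $\phi$ to fix every separating curve, which gives $\phi=1$. Part (ii) then gives $\zeta=0$.

\subsubsection*{Relation to earlier work}

Seidel \cite{Sei} proved Theorem \ref{thm:main} for $(g,n)=(0,5)$, and Wehrheim and Woodward \cite{WW} obtained partial results in genus $0$. The analogous question for the odd character variety of a closed surface was asked by Dostoglou and Salamon \cite{DoS1}. It was answered by Smith \cite{Smi} in genus $2$ and by Daemi and Scaduto \cite{DS1} in general.

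The proof in \cite{DS2} has four stages. Hamiltonian diffeomorphisms are $C^\infty$-approximated by holonomy perturbations along multicurves. Intersection numbers of Lagrangians are then bounded below by singular instanton homology. Next, the vanishing of that homology is characterized, using sutured instanton homology, excision and connected sum theorems. Finally, Ivanov's theorems supply a pseudo-Anosov element in a hypothetical kernel, which is ruled out by a Haken lemma for tangles and the growth of Heegaard distance.

We keep the guiding idea of \cite{DS2}: a displacement would give a perturbed Chern--Simons functional with no critical points, contradicting a non-vanishing theorem. Earlier arguments of this kind appear in \cite{KM1,Zen}. We also rely on the same deep input, the non-vanishing theorem of Kronheimer and Mrowka \cite{KM2}, but we need only its published form for closed irreducible $3$-manifolds. No result of \cite{DS1,DS2} is used. The four stages are replaced by three observations.
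\begin{itemize}
\item The loops in a holonomy perturbation may cross, so the flow of \emph{any} function on $M_{g,n}$ is realized exactly. For closed surfaces this idea is due to Dostoglou and Salamon \cite{DoS1,DoS2}. We only ask whether a critical point exists, so no transversality argument is needed.
\item A torus on which the bundle is non-trivial forces holonomies to be traceless, so Floer's theory for closed $3$-manifolds suffices. This device comes from the closures that define instanton knot homology \cite{Fl2,KM2}.
\item If $K_a$ is tested against $Z_b$, the relevant $3$-manifold is built from the double of a compression body with a single handle. It is irreducible as soon as two curves intersect, by a short argument with free products. This is the main new step.
\end{itemize}
Proving faithfulness by detecting intersections of curves is a familiar strategy for braid groups \cite{Big,KS}. We do not reprove the other results of \cite{DS2}, such as the intersection bounds and the classification of Lagrangian spheres in $M_{0,5}$.

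\subsubsection*{Outline}

The facts that we quote about instanton homology are stated in \S\ref{sec:background}. Hamiltonian flows are turned into holonomy perturbations in \S\ref{sec:flows}. Theorem \ref{thm:displace} is proved in \S\ref{sec:manifolds}, and Theorem \ref{thm:main} in \S\ref{sec:mcg}.

\section{Instanton homology of closed $3$-manifolds}\label{sec:background}

This section fixes notation and records the gauge theory used later.

Let $Y$ be a closed connected oriented $3$-manifold and $w\subset Y$ a closed $1$-manifold. The pair $(Y,w)$ is \emph{admissible} if $w$ has odd intersection number with some closed connected oriented surface $T\subset Y$. In our examples $T$ is a torus. Consider the $SO(3)$-bundle over $Y$ whose class $w_2$ is dual to $w$, with its determinant-$1$ gauge group. Away from a thin neighborhood of $w$, we identify its connections with connections on the trivial $SU(2)$-bundle.

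Let $D$ be a rectangle, and let $q_1,\dots,q_r:S^1\times D\to Y\smallsetminus w$ be immersions which agree on a neighborhood of $\{1\}\times D$. Let $h:SU(2)^r\to\R$ be a smooth function invariant under simultaneous conjugation. Let $\nu$ be a non-negative $2$-form of integral $1$ supported in the interior of $D$. These data define a \emph{cylinder function} of a connection $\bA$,
\[
\bA\longmapsto\int_D h\big(\hol_{q_1(\cdot,z)}\bA,\dots,\hol_{q_r(\cdot,z)}\bA\big)\,\nu(z);
\]
see \cite[\S 1b]{Fl1} and \cite[\S 3.2]{KM3}. A \emph{holonomy perturbation} $f$ is a finite sum of cylinder functions. Its \emph{support} is the union of the images of the immersions involved.

For $\mathfrak{su}(2)$-valued forms write $\langle\alpha\wedge\beta\rangle=-\frac{1}{4\pi^2}\tr(\alpha\wedge\beta)$. We normalize the Chern--Simons functional $CS$ so that $\bA$ is a critical point of $CS+f$ exactly when
\begin{equation}\label{eq:critical}
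\int_Y\langle F_{\bA}\wedge\balpha\rangle=df_{\bA}(\balpha)\qquad\text{for every variation }\balpha\text{ of }\bA.
\end{equation}
A critical point is smooth in a suitable gauge, and it is flat outside the support of $f$.

Floer's instanton homology $I(Y,w)$ is the Morse homology of the perturbed functional \cite{Fl2,BD}. We use two of its foundational properties, for which see also \cite[Chapter 5]{Don} and \cite[\S 3]{KM3}.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} \emph{Invariance.} The group $I(Y,w)$ does not depend on the perturbation. In particular, if $f$ is a holonomy perturbation with support disjoint from $T$, and $CS+f$ has no critical points, then $I(Y,w)=0$.
\item\label{I2} \emph{Functoriality.} A connected oriented cobordism between admissible pairs, with a bundle extending the given ones, induces a map on instanton homology. Up to sign, these maps respect composition, and a product cobordism induces the identity.
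\end{enumerate}
In \ref{I1} the perturbation need not be small. Smallness serves only to exclude reducible critical points, and a connection that is flat on $T$ is irreducible because $w\cdot T$ is odd. See \cite[\S 4]{LPZ} for a discussion of large perturbations.

\begin{theorem}[{Kronheimer--Mrowka \cite[Theorem 7.21]{KM2}}]\label{thm:KM}
If $(Y,w)$ is admissible and $Y$ is irreducible, then $I(Y,w)\neq0$.
\end{theorem}

For part (ii) of Theorem \ref{thm:displace} we also need a standard consequence of functoriality.

\begin{lemma}\label{lem:handle}
If $(Y,w)$ is admissible and $I(Y,w)\neq0$, then $I(Y\#(S^1\times S^2),w)\neq0$, where the sum is formed away from $w$.
\end{lemma}

\begin{proof}
The cobordism $[0,1]\times Y$ can be built from a $1$-handle and a cancelling $2$-handle, attached in a ball that misses $w\cup T$. Its middle level is then $Y\#(S^1\times S^2)$. By \ref{I2}, the identity of $I(Y,w)$ factors through $I(Y\#(S^1\times S^2),w)$.
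\end{proof}

\section{Hamiltonian flows from holonomy perturbations}\label{sec:flows}

Here we show that, for a suitable perturbation, equation \eqref{eq:critical} on $[0,1]\times S$ is Hamilton's equation on $M_{g,n}$.

Regard the points of $M_{g,n}$ as gauge equivalence classes of flat $SU(2)$ connections $A$ on $S$ with traceless boundary holonomies. The tangent space at $[A]$ consists of the classes in $H^1(S;\mathrm{ad}\,A)$ that have a representative vanishing near $\partial S$, and a path $[A_t]$ has velocity $[\dot A_t]$. On such representatives the symplectic form is
\[
\omega([\alpha],[\beta])=\int_S\langle\alpha\wedge\beta\rangle .
\]
For a smooth function $H$ on $M_{g,n}$, define $X_H$ by $\omega(X_H,\cdot)=dH$, and let $\psi_H$ be its time-$1$ flow.

\begin{prop}\label{prop:flow}
Let $(Y,w)$ be admissible, and let $[0,1]\times S\subset Y\smallsetminus w$ be an orientation-preserving embedding. Let $\psi=\psi_{H_N}\circ\dots\circ\psi_{H_1}$ for smooth functions $H_1,\dots,H_N$ on $M_{g,n}$. There is a holonomy perturbation $f$, supported in the interior of $[0,1]\times S$, with the following property. Let $\bA$ be a critical point of $CS+f$, and write $A_t$ for its restriction to $\{t\}\times S$. If $A_0$ has traceless boundary holonomies, then so does $A_1$, and $[A_1]=\psi([A_0])$.
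\end{prop}

\begin{proof}
The group $\pi_1(S)$ is free. Represent a basis by immersed loops which coincide near the base point. Thicken them to immersed bands $p_1,\dots,p_r:S^1\times[0,1]\to\operatorname{int}S$ which agree near $\{1\}\times[0,1]$. The basis identifies the representations with traceless boundary holonomies with a compact submanifold $R\subset SU(2)^r$. Pull $H_k$ back to $R$, extend it smoothly to $SU(2)^r$, and average over conjugation. This gives an invariant function $h_k$ which induces $H_k$.

Fix a non-negative bump function $\chi$ on $(0,1)$ of integral $1$. For an arbitrary connection $A$ on $S$, put
\[
\widehat H_k(A)=\int_0^1h_k\big(\hol_{p_1(\cdot,s)}A,\dots,\hol_{p_r(\cdot,s)}A\big)\,\chi(s)\,ds .
\]
This function is gauge invariant. If $A$ is flat, then changing $s$ conjugates the $r$ holonomies simultaneously. Hence $\widehat H_k(A)=H_k([A])$ whenever $[A]\in M_{g,n}$. It follows that, for such $A$,
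\begin{equation}\label{eq:dH}
(d\widehat H_k)_A(\alpha)=dH_k([\alpha])\qquad\text{if $d_A\alpha=0$ and $\alpha$ vanishes near $\partial S$.}
\end{equation}
Indeed, $\alpha$ differs by a $d_A$-exact form from the velocity of a path of connections representing points of $M_{g,n}$, and $d\widehat H_k$ vanishes on exact forms by gauge invariance.

Choose disjoint closed intervals $J_1<\dots<J_N$ in $(0,1)$, and non-negative bump functions $\chi_k$ of integral $1$ supported in their interiors. Define
\[
f(\bA)=\sum_{k=1}^N\int_{J_k}\chi_k(t)\,\widehat H_k(A_t)\,dt .
\]
The $k$th term is a cylinder function, with $D=[0,1]\times J_k$, $q_j(\theta,s,t)=(t,p_j(\theta,s))$ and $\nu=\chi(s)\chi_k(t)\,ds\wedge dt$.

Let $\bA$ be a critical point of $CS+f$. Over $[0,1]\times S$ choose a gauge in which $\bA$ has no $dt$ component, so that $F_\bA=F_{A_t}+dt\wedge\dot A_t$. Apply \eqref{eq:critical} to variations $\balpha=\alpha_t+\xi_t\,dt$ supported in the interior of $[0,1]\times S$. The right side does not involve $\xi_t$, so $F_{A_t}=0$ for all $t$. The terms involving $\alpha_t$ give
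\begin{equation}\label{eq:hamilton}
\int_S\langle\dot A_t\wedge\alpha\rangle=\sum_{k}\chi_k(t)\,(d\widehat H_k)_{A_t}(\alpha)
\end{equation}
for every $t$ and every $1$-form $\alpha$ vanishing near $\partial S$.

Since $\bA$ is flat outside the support of $f$, we have $\dot A_t=0$ near $\partial S$. The boundary holonomies of $A_t$ are thus independent of $t$. If they are traceless, then $[A_t]$ is a path in $M_{g,n}$. Taking $\alpha$ to be $d_{A_t}$-closed in \eqref{eq:hamilton} and using \eqref{eq:dH}, we find
\[
\frac{d}{dt}[A_t]=\sum_k\chi_k(t)\,X_{H_k}([A_t]).
\]
Integrating over $J_1,\dots,J_N$ in turn gives $[A_1]=\psi([A_0])$.
\end{proof}

\section{Non-displaceability from closed $3$-manifolds}\label{sec:manifolds}

In \S\ref{subsec:construction} we associate an admissible pair to a configuration of curves on $S$. We show in \S\ref{subsec:nonvanishing} that its instanton homology is non-zero in two cases, and deduce Theorem \ref{thm:displace} in \S\ref{subsec:displace}.

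\subsection{The construction}\label{subsec:construction}

Let $a$ be an essential curve, and let $S_a$ be the surface obtained by cutting $S$ along $a$ and capping the two new boundary circles with disks. No component of $S_a$ is a sphere or a disk, because $a$ is essential and $(g,n)\neq(1,1)$. Put
\[
W_a=([0,1]\times S)\cup(\text{a $2$-handle attached along }\{0\}\times a).
\]
The boundary of $W_a$ consists of $\{1\}\times S$, the annuli $[0,1]\times\partial S$, and a copy of $S_a$. Seen from the other side, $W_a$ is $[0,1]\times S_a$ with a $1$-handle attached to $\{1\}\times S_a$. Hence $W_a$ is irreducible, and $S_a$ is incompressible in it.

Let $B\subset S$ be a union of disjoint essential curves. It may be empty, and it may have parallel components. Let $N(B)$ be a closed tubular neighborhood of $B$, and let $S_B=S\smallsetminus\operatorname{int}N(B)$. Define
\[
X(a,B)=\text{the double of $W_a$ along }\ S_a\sqcup(\{1\}\times S_B).
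\]
The part of $\partial W_a$ left unglued consists of the annuli $[0,1]\times\partial S$ and $\{1\}\times N(B)$. Each of them doubles to a boundary torus of $X(a,B)$. Let $Q$ be a connected oriented surface of genus $1$ with one boundary circle for each of these tori. Form a closed oriented manifold
\[
Y(a,B)=X(a,B)\cup_\partial(S^1\times Q),
\]
using any gluing that respects orientations and matches the core of each annulus with a fiber $S^1\times\{\mathrm{pt}\}$. Choose simple closed curves $u,v\subset\operatorname{int}Q$ meeting transversely in one point, and put
\[
T=S^1\times u,\qquad w=\{\mathrm{pt}\}\times v .
\]
Then $w$ meets $T$ once, so $(Y(a,B),w)$ is admissible.

\subsection{Non-vanishing}\label{subsec:nonvanishing}

We use three elementary facts about compact orientable $3$-manifolds; see \cite[\S 1.2]{Hat}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Gluing irreducible manifolds along incompressible subsurfaces of their boundaries gives an irreducible manifold.
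\item\label{T2} A connected irreducible manifold with a compressible boundary torus is a solid torus.
\item\label{T3} The product of $S^1$ with a connected surface other than a sphere or a disk is irreducible and has incompressible boundary.
\end{enumerate}

\begin{lemma}\label{lem:meridian}
Let $a$ be essential and separating. If a curve $m\subset S=\{1\}\times S$ is null-homotopic in $W_a$, then it bounds a disk in $S$ or is isotopic to $a$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence, the inclusion $S\to W_a$ is the map $S\to S/a=S_1\vee S_2$ that collapses $a$ to a point. Here $S_1$ and $S_2$ are the two components of $S_a$. Isotope $m$ to meet $a$ transversely and minimally.

Suppose that $m$ meets $a$. Then $a$ cuts $m$ into arcs, which become simple loops lying alternately in $S_1$ and $S_2$. If one of these loops were null-homotopic, it would bound a disk. The corresponding arc would then form a bigon with $a$, contradicting minimality. So $m$ is represented by a non-empty reduced word in $\pi_1(S_1)*\pi_1(S_2)$, which is impossible since $m$ is null-homotopic.

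Thus $m$ lies in one $S_i$. It is null-homotopic there, so it bounds a disk in $S_i$. If this disk misses the wedge point, it lies in $S$. Otherwise $m$ is parallel to $a$.
\end{proof}

Write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{prop}\label{prop:nonvanishing}
The group $I(Y(a,B),w)$ is non-zero in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a$ is separating, and $i(a,c)>0$ for some component $c$ of $B$;
\item $a$ is non-zero in $H_1(S;\Z/2)$, and $B=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We first check that $\{1\}\times S_B$ is incompressible in $W_a$. Let $m\subset S_B$ be a curve that bounds a disk in $W_a$. It is disjoint from $c$, so it is not isotopic to $a$. By Lemma \ref{lem:meridian} it bounds a disk in $S$. This disk contains no component of $B$, so it lies in $S_B$, as required.

By \ref{T1}, $X(a,B)$ is irreducible. It is connected and has at least $n+1\geq2$ boundary tori, so its boundary is incompressible by \ref{T2}. By \ref{T1} and \ref{T3}, $Y(a,B)$ is irreducible, and Theorem \ref{thm:KM} applies.

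(ii) View $W_a$ as $[0,1]\times S_a$ with a $1$-handle attached. In $X(a,\emptyset)$, the two copies of $[0,1]\times S_a$ form $S^1\times S_a$ with two open balls removed. The two $1$-handles form a copy of $[0,1]\times S^2$ joining the resulting spheres. Thus $Y(a,\emptyset)$ is obtained by surgery on a pair of points in
\[
Y'=(S^1\times S_a)\cup_\partial(S^1\times Q).
\]
As $a$ is homologically non-trivial, every component of $S_a$ has boundary, so $Y'$ is connected. Therefore $Y(a,\emptyset)\cong Y'\#(S^1\times S^2)$, with the sum formed away from $w$. The manifold $Y'$ is irreducible by \ref{T1} and \ref{T3}. Now apply Theorem \ref{thm:KM} and Lemma \ref{lem:handle}.
\end{proof}

\subsection{From critical points to intersection points}\label{subsec:displace}

We need one standard fact about curves; see \cite[\S 3.3]{FM}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $a$ and $b$ are non-isotopic essential curves, there is an essential curve $c$ disjoint from $b$ with $i(a,c)>0$.
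\end{enumerate}
When $i(a,b)>0$, take $c$ parallel to $b$. Otherwise $a$ is essential in a component of $S$ cut along $b$, and $c$ can be found in that component.

\begin{proof}[Proof of Theorem \ref{thm:displace}]
Let $\psi$ be generated by the time-dependent Hamiltonian $G_t$, $t\in[0,1]$. Freezing $G_t$ on each of $N$ equal subintervals replaces $\psi$ by $\psi_{H_N}\circ\dots\circ\psi_{H_1}$, where $H_k=\frac1NG_{k/N}$. By Gr\"onwall's inequality, these maps converge uniformly to $\psi$ as $N\to\infty$. Since $K_a$ and $Z_b$ are compact, both conclusions of the theorem pass to uniform limits. We may therefore assume that $\psi=\psi_{H_N}\circ\dots\circ\psi_{H_1}$.

In case (i) let $B=b\cup c$, with $c$ as in \ref{C1}. In case (ii) let $B=\emptyset$. Apply Proposition \ref{prop:flow} to the product $[0,1]\times S$ in the first copy of $W_a$ in $Y(a,B)$, and let $f$ be the resulting perturbation. Its support misses $T$. By Proposition \ref{prop:nonvanishing} and \ref{I1}, the functional $CS+f$ has a critical point $\bA$. This connection is flat outside the interior of that product.

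In particular, $\bA$ is flat on $S^1\times Q$. Since $w\cdot T$ is odd, its holonomies around the two factors of $T$ lift to anticommuting elements of $SU(2)$. Each lift is conjugate to its own negative, and so is traceless. All fibers of $S^1\times Q$ are freely homotopic, so the holonomy around every fiber has traceless lifts. By the choice of gluing, the $SU(2)$ holonomy of $\bA$ is then traceless around each component of $\{0\}\times\partial S$ and of $\{1\}\times B$.

Proposition \ref{prop:flow} now gives points $[A_0],[A_1]\in M_{g,n}$ with $[A_1]=\psi([A_0])$. The curve $\{0\}\times a$ bounds the core of the $2$-handle, on which $\bA$ is a flat $SU(2)$ connection. Hence $[A_0]\in K_a$. In case (i) we have $[A_1]\in Z_b$, because $b\subset B$. In case (ii), the second copy of $W_a$ is attached along all of $\{1\}\times S$, and $\{1\}\times a$ bounds a disk in it. Hence $[A_1]\in K_a$.
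\end{proof}

\section{Faithfulness of the action on $M_{g,n}$}\label{sec:mcg}

To finish, we check that separating curves detect mapping classes. Write $\tau_c$ for the Dehn twist about $c$, and identify isotopic curves. We use two more standard facts.
\begin{enumerate}[label=(C\arabic*),start=2]
\item\label{C2} For essential curves $a,c,x$ and $k\geq0$, we have $i(\tau_c^k(a),x)\geq k\,i(a,c)\,i(c,x)-i(a,x)$; see \cite[Proposition 3.4]{FM}.
\item\label{C3} Suppose that $g=0$ and $n\geq5$, or $g=1$ and $n\geq3$, or $g\geq2$ and $n\geq1$. Then an element of $\Mod(\Sigma_{g,n})$ that fixes every essential curve is trivial; see \cite[\S 3.4]{FM} and \cite{Luo}.
\end{enumerate}
Every pair $(g,n)$ in Theorem \ref{thm:main} is covered by \ref{C3}.

\begin{lemma}\label{lem:separating}
A non-trivial element $\phi\in\Mod(\Sigma_{g,n})$ moves some essential separating curve.
\end{lemma}

\begin{proof}
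By \ref{C3}, $\phi$ moves some essential curve $c$, and we may assume that $c$ is non-separating. There is an essential separating curve $a$ with $i(a,c)=2$. To see this, take the boundary of a one-holed torus in $S$, which is essential since $(g,n)\neq(1,1)$. Joining essential arcs on its two sides gives a non-separating curve that meets it twice, with no bigons. Some mapping class carries this curve to $c$.

By \ref{C1}, there is an essential curve $x$ with $i(c,x)=0$ and $i(\phi(c),x)>0$. The curves $a_k=\tau_c^k(a)$ are essential and separating, and $i(a_k,x)=i(a,x)$ for all $k$. On the other hand, $\phi(a_k)=\tau_{\phi(c)}^k(\phi(a))$, so $i(\phi(a_k),x)\to\infty$ by \ref{C2}. Thus $\phi(a_k)\neq a_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\phi,\zeta)$ lie in the kernel of $\rho_{g,n}$. Then the map $\psi$ defined by \eqref{eq:action} is symplectically isotopic to the identity, and hence Hamiltonian.

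Let $a$ be an essential separating curve. Every representation in $\psi(K_a)$ sends $\phi(a)$ to $\pm1$, so $\psi(K_a)\cap Z_{\phi(a)}=\emptyset$. Theorem \ref{thm:displace}(i) gives $\phi(a)=a$. By Lemma \ref{lem:separating}, $\phi=1$.

Suppose next that $\zeta(a)=1$ for some essential curve $a$. Then $a$ is non-zero in $H_1(S;\Z/2)$, and every representation in $\psi(K_a)$ sends $a$ to $-1$. This contradicts Theorem \ref{thm:displace}(ii). So $\zeta$ vanishes on all essential curves.

The group $H_1(S;\Z/2)$ is generated by non-separating curves, which are essential, together with the boundary circles $c_1,\dots,c_n$. For $j\neq k$, the class $c_j+c_k$ is represented by a curve that cuts off a pair of pants. This curve is essential since $(g,n)\neq(0,3)$. Thus the values $\zeta(c_j)$ are all equal. Their sum is zero and $n$ is odd, so they all vanish. Hence $\zeta=0$.
\end{proof}

\end{document}
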